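\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}

\newcommand\Sym{\mathrm{Sym}}
\newcommand\Alt{\mathrm{Alt}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\ASL{\mathrm{ASL}}
\newcommand\GammaL{\Gamma\mathrm{L}}
\newcommand\AGammaL{\mathrm{A}\Gamma\mathrm{L}}
\newcommand\orb{\mathrm{orb}}
\newcommand\FF{\mathbb{F}}
\newcommand\mz{\mathbb{Z}}
\newcommand\norml{\trianglelefteq}
\newcommand\case[1]{\medskip\noindent{\bf Case~#1}\ }
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{On soluble $2$-closed permutation groups and digraphs with boundedly many colours}
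\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $k$ such that the $2$-closure of every finite soluble permutation group is the automorphism group of a $k$-coloured digraph. Thus a soluble $2$-closed group, whatever its degree and rank, is the intersection of boundedly many automorphism groups of digraphs. We also show that in a soluble permutation group the stabiliser of any colouring is the stabiliser of a colouring with boundedly many colours.
\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. The orbits of $G$ on $\Omega\times\Omega$ are its \emph{orbitals}, and the permutations of $\Omega$ that fix every orbital form the \emph{$2$-closure} $G^{(2)}$. We call $G$ \emph{$2$-closed} when $G=G^{(2)}$. A \emph{$k$-coloured digraph} on $\Omega$ assigns one of $k$ colours to each ordered pair of distinct points, so an ordinary digraph is a $2$-coloured digraph. The $2$-closed groups are exactly the automorphism groups of coloured digraphs, since each orbital may be given its own colour. This paper is about how many colours are really needed.

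Two colours are often enough. Babai~\cite{Babai} proved this for all but five regular groups, and Jing Xu~\cite{Xu} proved it for the $2$-closed groups with a regular cyclic subgroup. The first non-regular transitive groups that need more were found by Giudici, Morgan and Zhou~\cite{GMZ}. They classified the primitive examples of rank at most four that are not contained in $\AGammaL_1(p^d)$, and found a further infinite family inside that soluble group. Examples of larger rank were then given by Bamberg, Giudici and Smith~\cite{BGS}.

These results show that a $2$-closed group can fail to be the automorphism group of a digraph, but not how badly it can fail. The following is the directed form of a question that goes back to Kisielewicz~\cite{Kis} (see also~\cite{Grech}).

\medskip
\noindent{\bf Problem~A}\ Is there a constant $k$ such that every $2$-closed group is the automorphism group of a $k$-coloured digraph?
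\medskip

Besides the classes above, a bound is known for abelian groups, where Grech and Kisielewicz~\cite{GK} showed that four colours suffice. We know of no earlier constant bound for nilpotent groups, or for primitive soluble groups. Our main result solves Problem~A for all soluble groups.

\begin{theorem}\label{main}
There is an absolute constant $k$ such that, for every finite soluble permutation group $G$, the group $G^{(2)}$ is the automorphism group of a $k$-coloured digraph. In particular, every soluble $2$-closed group is the intersection of the automorphism groups of at most $\lceil\log_2k\rceil$ digraphs.
\end{theorem}

Here $G$ need not be transitive and $G^{(2)}$ need not be soluble. The proof uses the following result about arbitrary actions of soluble groups.

\begin{theorem}\label{relative}
There is an absolute constant $k'$ with the following property. If a finite soluble group $A$ acts on a finite set $\Sigma$ and $G\le A$, then there is a $G$-invariant colouring of $\Sigma$ with at most $k'$ colours whose stabiliser in $A$ has the same orbits as $G$.
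\end{theorem}

The case $G=1$ is Seress's theorem~\cite{Seress} that soluble permutation groups have distinguishing number at most five. The idea of letting the colouring of a block encode a colour for the block itself comes from that subject~\cite{Gluck,Seress}, as does the use of random colourings~\cite{CNS}. The new difficulty is that the colouring must be constant on the orbits of $G$, and there may be very few of these.

We do not compute the constants, although Section~\ref{examples} shows that $k\ge5$. Theorem~\ref{main} depends on the classification of finite simple groups. We do not settle Problem~A for arbitrary groups, nor its analogue for undirected graphs.

\section{Preliminaries}\label{prelim}

All groups and sets are finite, actions are on the right, and logarithms have base $2$. \emph{Bounded} means bounded by an absolute constant.

\subsection{Notation and definitions}

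We write $\orb(G)$ for the number of orbits of $G$, and $G^{(\infty)}$ for the last term of its derived series. A \emph{minimal overgroup} of $G$ in $A$ is a subgroup of $A$ in which $G$ is maximal. For a vector space $V$ and $S\subseteq V\setminus\{0\}$, the digraph $\Cay(V,S)$ has the arcs $(v,v+s)$ with $s\in S$.

Let $A$ act on $\Sigma$ and let $G\le A$. Write $G^*$ for the group of elements of $A$ that fix every $G$-orbit. The group $A$ acts on colourings $c$ of $\Sigma$ by $c^a(x^a)=c(x)$. A $G$-invariant colouring $c$ \emph{resolves} a subgroup $N\le A$ if $N_c\le G^*$. We say that $N$ is \emph{resolvable over $G$} if this can be achieved with a bounded number of colours. Two remarks are used throughout.

First, colourings can be superimposed. So in proving that $N$ is resolvable we may, a bounded number of times, replace $N$ by the stabiliser in $N$ of a $G$-invariant colouring with boundedly many colours, or of a single $G$-orbit.

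Second, if $D\norml A$ and $D\le G^*$, then every $G$-orbit is a union of $D$-orbits. So we may pass to the action of $A/D$ on the set of $D$-orbits.

\begin{lem}\label{abelian}
Suppose that $N\le A$ is normalised by $G$ and is soluble of derived length $\ell$. Then $N$ is resolved by a $G$-invariant colouring with $3^\ell$ colours.
\end{lem}

\begin{proof}
If $c$ resolves $N'$, then $N'\cap N_c$ is normal in $N_cG$ and lies in $G^*$. By the two remarks we may therefore assume that $N$ is abelian, and also that $N\not\le G^*$. We find a colouring with values in $\mz_3$ by induction on $|\Sigma|$.

Among the $G$-invariant subgroups of $N$ not contained in $G^*$, choose $M$ with $\orb(MG)$ maximal. By induction there is a $G$-invariant colouring $\bar c$, constant on $M$-orbits, such that $N_{\bar c}$ fixes every $MG$-orbit. Let $O$ be a $G$-orbit that is not $M$-invariant. It contains no $M$-orbit, as $G$ normalises $M$. Put $c=\bar c+1_O$. On an $M$-orbit with $\bar c=i$, the set of values of $c$ is $\{i\}$ or $\{i,i+1\}$, and this set determines $i$. So $N_c$ fixes both $\bar c$ and $O$. Hence $\orb(N_cG)>\orb(MG)$, and the choice of $M$ gives $N_c\le G^*$.
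\end{proof}

\subsection{Soluble groups}

\begin{prop}\label{facts}
Let $K\le S_t$ be soluble.
\begin{enumerate}[\rm(1)]
\item {\rm\cite[Theorem 5.8B]{DM}} $|K|\le24^{(t-1)/3}<2.9^{\,t}$.
\item {\rm\cite[Theorem 1]{BP}} $K$ has at least $2^{\delta t}$ orbits on subsets, where $\delta>0$ is absolute.
\item {\rm\cite{Seress}} Some colouring of the points with five colours has trivial stabiliser in $K$.
\item {\rm\cite{BC}} If $K$ is primitive and $t$ is sufficiently large, then $K$ is the full stabiliser in $S_t$ of one of its orbits on subsets.
\end{enumerate}
\end{prop}

\begin{lem}\label{top}
There is a constant $b$ such that the following hold for every transitive soluble $K\le S_t$.
\begin{enumerate}[\rm(1)]
\item The stabiliser in $K$ of some subset lies in a normal subgroup of $K$ of bounded derived length.
\item There are two $K$-invariant families of non-empty subsets whose common stabiliser $\widetilde K$ in $S_t$ preserves a block system with blocks of size at most $b$, and induces a soluble group on the set of blocks.
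\end{enumerate}
\end{lem}

\begin{proof}
A primitive soluble group of degree $m$ is affine, so it has order at most $m^{1+\log m}$, and each non-identity element fixes at most $2^{3m/4}$ subsets. Choose $m_0\ge5$ so large that every such group with $m\ge m_0$ has five subsets of distinct sizes with trivial stabiliser, and satisfies Proposition~\ref{facts}(4). Put $b=m_0^2$. We may assume that $t\ge m_0$.

Take a maximal chain $\mathcal B_0,\dots,\mathcal B_h$ of block systems, with block sizes $1=b_0<\dots<b_h=t$. The stabiliser of a block of $\mathcal B_\ell$ induces a primitive group $K_\ell$ on its $m_\ell=b_\ell/b_{\ell-1}$ sub-blocks. Let $j$ be least with $b_j\ge m_0$. Put $i=j$ if $m_j<m_0$, and $i=j-1$ otherwise. Then $b_i\le b$, and for each $\ell>i$ we have $m_\ell\ge m_0$ or $b_{\ell-1}\ge m_0$.

(1) Colour $\mathcal B_j$ with $0,\dots,4$ by Proposition~\ref{facts}(3). From each block of colour $s$ select $s$ points if $i=j$. Otherwise select the sub-blocks in the corresponding one of the five subsets above. The stabiliser of the selected set fixes every block of $\mathcal B_i$, and the kernel of $K$ on $\mathcal B_i$ has bounded derived length.

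(2) The first family consists of all blocks in the chain. For each $\ell>i$, choose a subset of a block of $\mathcal B_\ell$ as follows. If $m_\ell\ge m_0$, take a union of sub-blocks given by Proposition~\ref{facts}(4). Otherwise take a set meeting the sub-blocks in $1,2,\dots,m_\ell$ points. The second family consists of the $K$-images of these sets. Each set meets at least two sub-blocks, so it determines its block. Hence the stabiliser in $\widetilde K$ of a block of $\mathcal B_\ell$ induces exactly $K_\ell$ on the sub-blocks for every $\ell>i$, and $\widetilde K$ induces a soluble group on $\mathcal B_i$.
\end{proof}

Note that the non-abelian simple sections of $\widetilde K$ have order at most $b!$. We use the following standard description of a primitive soluble group.

\medskip
\noindent{\bf Assumption~I.}
\begin{itemize}
\item $P=V\rtimes P_0$ is a primitive soluble group on the $\FF_p$-space $V$;
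\item $P_0$ permutes the summands of $V=V_1\oplus\dots\oplus V_t$, with $t$ maximal and $|V_1|=q=p^d$;
\item $K\le S_t$ is the transitive group induced on the summands, and $\widetilde K$ is as in Lemma~\ref{top};
\item $X\le\GL(V_1)$ is the irreducible, primitive linear group induced by the stabiliser of $V_1$, and the $V_i$ are identified so that $P\le(V_1X)\wr K$ in product action.
\end{itemize}
For $A\le\Sym(V_1)\wr S_t$, we write $B(A)=A\cap\Sym(V_1)^t$.

\begin{prop}{\rm\cite[Theorem 2.2 and Lemma 2.4]{Yang}}\label{primlin}
Under Assumption I, $X$ has a cyclic normal subgroup $Z$ with $|X:Z|\le d^{3+4\log d}$, and $|C_{V_1}(x)|\le q^{3/4}$ for $1\ne x\in X$.
\end{prop}

Indeed, the cited structure theorem gives a normal subgroup $F\ge Z$ with $|F:Z|\le d^2$ and $|X:F|\le d\,|\Aut(F/Z)|$. As $X$ is primitive, $Z$ spans a field and is semiregular on $V_1\setminus\{0\}$. If $|Z|>q^{1/2}$, then this field has order $q$ and $X\le\GammaL_1(q)$.

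\subsection{Insoluble groups}

\begin{lem}\label{scott}
Let $J$ be a subdirect product of groups $J_1,\dots,J_t$, each with exactly one non-abelian composition factor $T_i$. Then the image of $J^{(\infty)}$ in $\prod T_i$ is a direct product of full diagonal subgroups, over the classes of a partition of $\{1,\dots,t\}$. If $\{i\}$ is a class, then $J_i^{(\infty)}\le J$.
\end{lem}

\begin{proof}
The group $J^{(\infty)}$ projects onto $J_i^{(\infty)}$, whose quotient by its soluble radical is $T_i$. So the first claim is Scott's lemma (see~\cite{PS}). If $\{i\}$ is a class, then the preimage $R$ of $T_i$ in $J^{(\infty)}$ has soluble projection to every other factor, and so $R^{(\infty)}=J_i^{(\infty)}$.
\end{proof}

Two distinct indices in the same class are said to be \emph{linked}.

Let $n\ge2$ and let $r$ be a power of $p$. Call $Y\le\SL_n(r)$ \emph{axial} if it is the stabiliser of a non-zero vector or a non-zero linear functional of $W=\FF_r^n$. The following facts are immediate from the structure $Y=r^{n-1}{:}\SL_{n-1}(r)$ and the orbits of $Y$.
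\begin{itemize}
\item There are at most $4r^{n-1}$ axial subgroups, and $\Aut(\PSL_n(r))$ permutes their images. Each is generated by $p$-elements and contains a Sylow $p$-subgroup.
\item A non-trivial $Y$-orbit on projective points has length at least $r^{n/3}$. A non-trivial $Y$-orbit on vectors has length at least $r^{n-1}-1$, and the differences of its elements span $[W,Y]$ over $\FF_p$.
\item If $n\ge3$ and $r^n$ is large, then every non-trivial quotient of $Y$ involves $\PSL_{n-1}(r)$.
\end{itemize}

\begin{lem}\label{index}
If $n\ge 2$ and $r^n$ is sufficiently large, then every proper subgroup $J$ of index at most $r^{1.1(n-1)}$ in $\SL_n(r)$ lies between an axial subgroup and its normaliser.
\end{lem}

\begin{proof}
The only maximal subgroups of such small index are the stabilisers of points and hyperplanes; see \cite{BHR} for $n\le12$ and \cite[Table 3.5.A and Theorem 5.2.4]{KL} otherwise. So $J$ has index at most $r^{0.1(n-1)}$ in the normaliser of an axial subgroup $Y$. For $n\ge3$, every proper subgroup of $Y$ has index at least $r^{n-2}$, so $Y\le J$. For $n=2$, the group $J$ meets $Y$ non-trivially and induces on $Y$ a subgroup of $\FF_r^*$ of order greater than $r^{1/2}$. This is irreducible, so again $Y\le J$.
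\end{proof}

\begin{prop}{\rm\cite[Theorem 1.1]{GMPS}}\label{meo}
Let $T$ be a sufficiently large simple group of Lie type, with minimal permutation degree $\mu(T)$. Then every element of $\Aut(T)$ has order at most $\mu(T)$, and at most $\mu(T)^{3/4}$ unless $T=\PSL_n(r)$.
\end{prop}

\section{Examples}\label{examples}

\begin{enumerate}
\item The constant in Theorem~\ref{main} is at least $5$. Let $G=3^4\rtimes R$ with $R=2^{1+4}_-\le\GL_4(3)$. The non-central involutions of $R$ form five pairs $\pm x$, and the five sets of $16$ eigenvectors are the orbits of $R$ on non-zero vectors. The normaliser $R.S_5$ induces $S_5$ on these orbits. So a $G$-invariant $4$-coloured digraph has an automorphism interchanging two orbitals. Colourings with this much symmetry were studied in~\cite{GKts}.

\item Theorem~\ref{relative} fails for $A=S_m$ and $G=1$, where $m$ colours are needed.

\item Theorem~\ref{main} does not follow directly from Theorem~\ref{relative}, as insoluble overgroups cannot be avoided. The group $\AGL_1(q)\wr\AGL_1(5)$ in product action has $2$-closure $S_q\wr S_5$. Also, between $\AGL_1(p^d)$ and its $2$-closure lie the groups $\AGL_a(p^{d/a})$ with $a\mid d$, and these form arbitrarily long chains. Sections~\ref{linear} and~\ref{insoluble} deal with these phenomena.
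\end{enumerate}

\section{A reduction}\label{reduction}

In this section we reduce Theorem~\ref{main} to a property of primitive groups.

\begin{defi}\label{controlled}
A primitive group $P$ on a set $V$ is \emph{$k$-controlled} if:
\begin{enumerate}
\item[\rm(C1)] $P^{(2)}$ is the automorphism group of a $k$-coloured digraph; and
\item[\rm(C2)] for each $L\le P$ there is an $L$-invariant colouring $c$ of $V$ with at most $k$ colours such that $A_c$ fixes every $L$-orbit whenever $P\le A\le P^{(2)}$ and $c^A=c^P$.
\end{enumerate}
\end{defi}

Let $G\le\Sym(\Omega)$, and choose a maximal chain of block systems in each $G$-orbit. The blocks are the nodes of a forest whose roots are the orbits and whose leaves are the singletons. The stabiliser of a node $\Delta$ with $|\Delta|>1$ induces a primitive group $P_\Delta$ on the children of $\Delta$.

\begin{prop}\label{reduce}
If every $P_\Delta$ is $k$-controlled, then $G^{(2)}$ is the automorphism group of a $4k(k+1)$-coloured digraph.
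\end{prop}

\begin{proof}
We superimpose three $G$-invariant colourings of the pairs $(\alpha,\beta)$ with $\alpha\ne\beta$, and let $H$ be the automorphism group of the result. It suffices to show that $H$ fixes every orbital of $G$.

For the first colouring, order the $G$-orbits. If $\alpha$ and $\beta$ lie in different orbits, record which orbit comes first. Otherwise record the parity of the depth of the smallest node containing both. This uses four colours and forces $H$ to fix every orbit. The children of a node of depth $j$ are the connected components of the graph formed by the pairs of parity $j+1$ inside it. So $H$ preserves the forest, and has the same orbits as $G$ on nodes.

For the second colouring, put a coloured digraph from (C1) on the children of each node, consistently along $G$-orbits of nodes. A pair $(\alpha,\beta)$ in one orbit takes the colour of the pair of children that separates $\alpha$ from $\beta$, and the other pairs take a fixed colour. Then $H_\Delta$ induces a subgroup of $P_\Delta^{(2)}$ on the children of $\Delta$.

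Now form a second forest, whose nodes are \emph{rectangles} $R=\Delta\times\Delta'$. Its roots are those in which $\Delta$ and $\Delta'$ are distinct orbits or distinct children of one node. The \emph{active side} of $R$ is $\Delta$ if $|\Delta|>1$, and $\Delta'$ otherwise. The children of $R$ are obtained by replacing the active side by its children. The leaves are the pairs $(\alpha,\beta)$. By the above, $H$ acts on this forest and has the same orbits as $G$ on its roots.

Let $R$ be a rectangle with active side $\Delta$, where $|\Delta|>1$. Identify the children of $R$ with those of $\Delta$, and let $c_R$ be the colouring given by (C2) for the subgroup of $P_\Delta$ induced by $G_R$. Make these choices consistently along $G$-orbits, and name the colours so that the set of values of $c_R$ is $\{0,1,\dots,j\}$ for some $j<k$. Define a function $f$ from rectangles to $\mz_{k+1}$ by $f=0$ on roots and
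\[f(R')=f(R)+c_R(R')\quad\text{for each child $R'$ of $R$.}\]
The third colouring is the restriction of $f$ to the leaves. The values of $f$ on the children of $R$ form a proper arc of $\mz_{k+1}$ starting at $f(R)$, so they determine $f(R)$. Hence $H$ preserves $f$ on all rectangles, and each $h\in H$ maps $c_R$ to $c_{R^h}$.

Suppose that $R^H=R^G$, and let $A$ be the group induced by $H_\Delta$ on the children of the active side $\Delta$. If $h\in H_\Delta$, then $R^h=R^g$ for some $g\in G$, and necessarily $g\in G_\Delta$. Thus $c_R^A=c_R^{P_\Delta}$. As $H_R$ fixes $c_R$, condition (C2) shows that $H_R$ and $G_R$ have the same orbits on the children of $R$. So each child has the same orbit under $H$ as under $G$. By induction this holds for the leaves.
\end{proof}

\section{Soluble overgroups}\label{soluble}

Here we prove Theorem~\ref{relative}. The proof is an induction in which no step increases the number of colours. The first lemma treats the case where the induction stops.

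\begin{lem}\label{terminal}
Under Assumption I, let $G\le P$. Suppose that $P$ is generated by $G$ and its minimal overgroups, and that $G$ has at most $5(\log|P|)^2$ orbits on $V$. Then $P$, acting on $V$, is resolvable over $G$.
\end{lem}

\begin{proof}
We may assume that $G$ is intransitive and that $|V|$ is large. As $|P|\le|V|^{1+\log|V|}$, we then have
\begin{equation}\label{few}
\orb(G)\le(\log|V|)^5\quad\text{and}\quad|G|>|V|^{0.99}.
\end{equation}
If $N\norml P$ and $M$ is a minimal overgroup of $G$, then either $M\cap N=G\cap N$ or $M=(M\cap N)G$. Hence
\begin{equation}\label{frattini}
P=N\,N_P(G\cap N)\quad\text{for all }N\norml P.
\end{equation}
Taking $N=V$ gives $G\cap V\norml P$, so $G\cap V=1$. By Proposition~\ref{primlin} there is a constant $q_0$ such that $3|X:Z|\le q^{1/6}$ whenever $q\ge q_0$.

\case1 $q\ge q_0$.\medskip

Since $|G|\le|P_0|\le(3|X|)^t$, it follows from \eqref{few} that $|Z|>q^{1/2}$. So $X$ is metacyclic. Let $N=P\cap(V_1Z)^t$. Then $|P:N|\le|V|^{1/6}$, so $E=G\cap N\ne1$. As $N/V$ is an abelian $p'$-group, $E$ is a $p'$-group, and $VE\norml P$ by \eqref{frattini}. Thus $C_V(E)=0$, and $E$ fixes exactly one point. So $G$ fixes a point, and we may take $G\le P_0$.

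Let $v$ be a vector whose support is the subset in Lemma~\ref{top}(1). Then $(P_0)_v$ lies in a normal subgroup $R$ of $P_0$ of bounded derived length. The stabiliser $H$ of the two orbits $\{0\}$ and $v^G$ satisfies $H=H_vG=(H\cap R)G$. A colouring that resolves $H\cap R$ therefore resolves $H$, and Lemma~\ref{abelian} supplies one.

\case2 $q<q_0$.\medskip

We derive a contradiction. Put $B=B(P)$. Here $t$ is large, so $q\ge3$ by irreducibility. Thus $|K|\le|V|^{0.97}$, and $G\cap B\ne1$ by \eqref{few}.

We claim that $G$ normalises a non-trivial $p'$-subgroup of $B$. Suppose not. Choose $N\norml P$ inside $B$ and minimal subject to $E=G\cap N\ne1$. Then $G\cap N'=1$, so $E$ is abelian, and hence a $p$-group. Let $M$ be a minimal overgroup of $G$. If $M\cap N'=1$, then $M\cap N$ is abelian, and $M$ normalises $E$ in both of the cases preceding \eqref{frattini}. Otherwise $M=WG$ for a minimal normal subgroup $W$ of $M$ inside $N'$. Then $W$ is a $p$-group on which $G$ acts irreducibly, so $E$ centralises $W$, and again $M$ normalises $E$. Thus $E\norml P$, contrary to $G\cap V=1$. This proves the claim.

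Let $W$ be such a subgroup, and choose a coordinate $V_i$ on which $W$ acts non-trivially. By coprimality the fixed points of $W$ on $V_i$ form a non-empty set of size $q/|[V_i,W]|\le q/3$, and this set is invariant under $G\cap B$. So $G\cap B$ has either at least three orbits on $V_i$, or two orbits of different lengths. By \eqref{frattini} with $N=B$, it has the same orbit lengths on every coordinate.

Now $G/(G\cap B)$, which has order at most $2.9^{\,t}$, permutes the products of these orbits. In the first case there are at least $3^t$ products. In the second case they are permuted as the subsets of $\{1,\dots,t\}$ are, and Proposition~\ref{facts}(2) applies. Either way $\orb(G)$ is exponential in $t$, contradicting \eqref{few}.
\end{proof}

Let $k_0$ bound the number of colours in Lemma~\ref{terminal}. Put $\lambda(n)=8k_0^2\,n/(n+1)$, and in the rest of this section let $k$ be a fixed multiple of $2k_0$ with $k\ge2(8k_0^2)^4$.

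Let $A$ act on $\Sigma$ and let $G\le A$. A $G$-invariant colouring $c\colon\Sigma\to\mz_k$ is \emph{good} for $A$ if every $a\in A$ for which $c^a-c$ is constant lies in $G^*$. The constant is then $0$. A random $G$-invariant colouring is \emph{$\lambda$-spread} if its distribution is unchanged by adding a constant and, for all $s\ge1$, it takes any prescribed values on any $s$ distinct $G$-orbits with probability at most $\lambda^{s-1}k^{-s}$. For $s=1$ the second condition follows from the first.

Theorem~\ref{relative} is a consequence of the next proposition.

\begin{prop}\label{spread}
If $A$ is soluble, then there is a $\lambda(|A|)$-spread random $G$-invariant colouring that is always good for $A$.
\end{prop}

\begin{proof}
We use induction on $|A|+|\Sigma|$, noting that $\lambda(n)$ is increasing. We may assume that $A$ is faithful, $G=G^*$ and $|\Sigma|>1$. Write $\lambda=\lambda(|A|)$. If $A$ is intransitive, colour its orbits independently. So let $A$ be transitive.

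\case1 $A$ preserves a non-trivial block system $\mathcal B$.\medskip

Consider the functions $f\colon\Delta\to\mz_k$, with $\Delta\in\mathcal B$, such that no element of $A_\Delta$ maps $f$ to $f+j$ with $j\ne0$. The group $\mz_k$ acts freely on the set of $A$-orbits of such functions. So there is an $A$-invariant map $\theta$ from these functions to $\mz_k$ with $\theta(f+j)=\theta(f)+j$.

By induction, take independent random colourings $\bar c$ of $\mathcal B$, for the pair $(A,G)$, and $f_\Delta$ of $\Delta$, for the pair $(A_\Delta,G_\Delta)$. Here $\Delta$ runs over representatives of the $G$-orbits on $\mathcal B$. Let $c$ be the $G$-invariant colouring with
\[c|_\Delta=f_\Delta-\theta(f_\Delta)+\bar c(\Delta).\]
Then $\theta(c|_\Delta)=\bar c(\Delta)$ for every block. If $c^a=c+j$, then $\bar c^{\,a}=\bar c+j$. So $j=0$, and for each block $\Delta$ there is $g\in G$ with $\Delta^a=\Delta^g$. Now $ag^{-1}$ fixes $c|_\Delta$, and so fixes every $G_\Delta$-orbit in $\Delta$. Thus $c$ is good.

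Prescribe values on $s$ orbits of $G$. Say that they meet $m$ of the representative blocks, and let $\mathcal E_\Delta$ be the event that $f_\Delta$ takes the values prescribed in $\Delta$. Given $\bar c(\Delta)=j$, the restriction $c|_\Delta$ is distributed as $f_\Delta$ conditioned on $\theta(f_\Delta)=j$, an event of probability $1/k$. Summing over the values of $\bar c$ on the $m$ blocks, we see that $c$ takes the prescribed values with probability at most
\[\lambda^{m-1}k^{-m}\prod_\Delta\sum_{j}k\Pr\bigl(\mathcal E_\Delta,\ \theta(f_\Delta)=j\bigr)=\lambda^{m-1}\prod_\Delta\Pr(\mathcal E_\Delta)\le\lambda^{s-1}k^{-s}.\]
Adding a constant to $\bar c$ adds it to $c$, so $c$ is $\lambda$-spread.

\case2 $A$ is primitive.\medskip

Let $A_1$ be generated by $G$ and its minimal overgroups. The elements $a$ with $c^a-c$ constant form a subgroup containing $G$, so a colouring that is good for $A_1$ is good for $A$. By induction we may assume that $A_1=A$.

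Put $n=|A|$ and $s(g)=\orb(G)-\orb(\langle G,g\rangle)$. Let $A_2$ be generated by the elements $g$ with $s(g)\le3\log n+1$, so that $G\le A_2$. Suppose that $A_2\ne A$, and take a $\lambda(n-1)$-spread colouring $c$ that is good for $A_2$. Let $g\notin A_2$ and $s=s(g)$. Suppose that $m$ orbits of $\langle G,g\rangle$ are not $G$-orbits. They contain $s+m$ orbits of $G$, and $m\le s$. If $c^g-c$ is constant, then this constant and one value on each of the $m$ orbits determine all $s+m$ values. So this event has probability at most
\[k^{m+1}\lambda^{s+m-1}k^{-s-m}\le(\lambda^4/k)^{s-1}\le2^{1-s}\le n^{-3}.\]
Condition on none of these events occurring. The colouring is now good for $A$, and its distribution is still unchanged by adding constants. Probabilities have grown by a factor of at most $n^2/(n^2-1)=\lambda(n)/\lambda(n-1)$, so the colouring is $\lambda$-spread.

Finally suppose that $A_2=A$. Then $A$ is generated by $G$ and at most $\log n$ of the elements $g$ defining $A_2$. Adjoining $g$ to an overgroup of $G$ lowers the number of orbits by at most $s(g)$. Hence $\orb(G)\le5(\log n)^2$, and Lemma~\ref{terminal} gives a colouring $c_0$ with $k_0$ colours that resolves $A$. Divide $\{0,\dots,k/2-1\}$ into $k_0$ equal intervals. Give each $G$-orbit an independent uniform value in the interval named by $c_0$, and add a uniform constant. The set of values is not invariant under any non-zero shift, so the colouring is good. For $s\ge2$, prescribed values occur with probability at most $(2k_0/k)^s\le\lambda^{s-1}k^{-s}$.
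\end{proof}

\section{The overgroups of $V_1X$}\label{linear}

In this section Assumption I holds, $U=V_1$, and $q$ is sufficiently large. Asymptotic notation refers to $q\to\infty$. A quantity is \emph{negligible} if it is at most $2^{O((\log\log q)^2)}$. Since $d\le\log q$, the index $|X:Z|$ is negligible.

\begin{lem}\label{ons}
Let $UX\le F\le\Sym(U)$ with $F\not\le\AGL(U)$. Then $F$ is $2$-transitive. If $X$ is transitive on $U\setminus\{0\}$, then $F\ge\Alt(U)$.
\end{lem}

\begin{proof}
The group $U$ is the unique minimal normal subgroup of $UX$, and is self-centralising in $\Sym(U)$. As $F$ is primitive of prime power degree, the O'Nan--Scott theorem \cite{DM} leaves three cases. If $F$ has abelian socle $U'$, then $1\ne C_{U'}(U)\le U$, so $U'=U$, which is excluded. If $F\le\Sym(\Delta)\wr S_m$ with $m\ge2$ and $|\Delta|\ge5$, then $UX$ meets the base group non-trivially by Proposition~\ref{facts}(1). So $U$ lies in the base group and is the product of its projections, contrary to the primitivity of $X$.

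Thus $F$ is almost simple. By \cite{Gur}, its socle is $\Alt(U)$, or $\PSL_n(r)$ acting $2$-transitively with $q=(r^n-1)/(r-1)$. In the second case $U\le\PGL_n(r)$. By Zsigmondy's theorem the Sylow $p$-subgroups of $\PGL_n(r)$ are cyclic, unless $n=p=2$, when they are dihedral. So $q=p$ and $U$ is a Singer cycle. Then $|X|\le n\log r<q-1$.
\end{proof}

\begin{lem}\label{overlinear}
Let $X<H\le\GL(U)$. Suppose that either {\rm(a)} $|X|\ge q/(\log q)^5$, or {\rm(b)} $v^H=v^X$ for at least $2q/3$ vectors $v$. Then $\SL_a(r)\le H\le\GammaL_a(r)$ for some structure of $U$ as an $\FF_r$-space of dimension $a\ge1$.
\end{lem}

\begin{proof}
In both cases there are at least $q/2$ non-zero vectors $v$ for which $v^H$ is a union of negligibly many $Z$-orbits. Call them \emph{typical}. The group $H$ is primitive, so its normal subgroups act homogeneously. Let $C$ be a maximal abelian normal subgroup. It spans a field $\FF$ over which $H$ is semilinear. We may assume that $e=\dim_\FF U\ge2$.

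\case1 $|Z:Z\cap C|\le q^{0.01}$.\medskip

Then $|X|\le q^{0.51+o(1)}$, so (b) holds. Let $h\in H\setminus X$. The subspaces $C_U(hx)$, for $x\in X$, cover at least $2q/3$ vectors. Two of them meet in at most $q^{3/4}$ vectors by Proposition~\ref{primlin}. So at most one has order greater than $q^{0.9}$, and that one has order at most $q/2$. We obtain a contradiction by showing that the others cover $o(q)$ vectors.

As $x$ runs over a coset of $X\cap C$, these subspaces consist of eigenvectors of a single semilinear map $g$. If $g$ is linear, it has at most $e$ eigenspaces, so the coset contributes at most $eq^{0.9}$ vectors. Suppose that $g$ has field automorphism $\sigma\ne1$. Take a maximal independent set of eigenvectors $v_i$, with eigenvalues $\xi_i$. An eigenvector $\sum y_iv_i$ with eigenvalue $\xi$ satisfies $y_i^\sigma\xi_i=\xi y_i$ for all $i$. The first non-zero $y_i$ determines $\xi$, and leaves at most $|\FF|^{1/2}$ choices for each other coefficient. So there are at most $e|\FF|^{(e+1)/2}\le eq^{3/4}$ eigenvectors. Since there are at most $q^{0.01+o(1)}$ cosets, the total is $o(q)$.

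\case2 $|Z:Z\cap C|>q^{0.01}$.\medskip

Let $R$ be the Fitting subgroup of $C_H(C)$, and let $L_1,\dots,L_j$ be the components of $C_H(C)$. By the maximality of $C$, the group $R$ has class at most two and centre $C$, so $|R:C|\le d^2$. Also $j\le\log d$ by homogeneity, and $C_H(RL_1\cdots L_j)=C$. The subgroup of $Z$ that centralises $R$ and normalises every $L_i$ has negligible index. So there is a component $L$ with
\[m:=|Z:C_Z(L)|\ge q^{1/(200\log d)}.\]
In particular, negligible quantities are $m^{o(1)}$. Put $T=L/Z(L)$. Then $\Aut(T)$ has an element of order at least $m/j$, so $T$ is large. If $T=A_n$, then $n\le d+2$ by \cite[Proposition 5.3.7]{KL}, and element orders are $2^{O(\sqrt{d\log d})}$, which is too small. So $T$ is of Lie type.

The module $U$ is homogeneous for $L_1\cdots L_j$, hence for $L$, and so $C_U(L)=0$. Let $v$ be typical, and let $J$ be the stabiliser in $L$ of the $C_Z(L)$-orbit of $v$. As $L$ permutes the $C_Z(L)$-orbits in $v^H$, we have $|L:J|\le m^{1+o(1)}$. Also $L_v\norml J$, and $J/L_v$ embeds in the abelian $p'$-group $Z$, so $J\ne L$. Thus $\mu(T)\le m^{1+o(1)}$. By Proposition~\ref{meo}, $T=\PSL_n(r)$ and $m\le r^{(1+o(1))(n-1)}$. If $p\nmid r$, then $r^{n-1}\le2d+1$ by \cite[Theorem 5.3.9]{KL}, and $m$ is too small. So $r$ is a power of $p$. Now $L$ is a quotient of $\SL_n(r)$, and by Lemma~\ref{index}, $J$ contains the image of an axial subgroup. This image is generated by $p$-elements, so it fixes $v$.

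Write $U$ as a sum of $\nu$ copies of an irreducible $\FF_pL$-module, of dimension $w$ over its endomorphism field. By \cite[Proposition 5.4.6]{KL}, this field has order $r^{1/f}$ for an integer $f$, and $w\ge n^f$. A Sylow $p$-subgroup of $L$ has a $1$-dimensional fixed space on an absolutely irreducible module \cite[Theorem 4.3]{Curtis}, so it fixes $q^{1/w}$ vectors of $U$. Counting typical vectors gives $q/2\le4r^{n-1}q^{1/w}$. Since $q=r^{\nu w/f}$, we obtain
\[\nu(w-1)/f\le n-1+\log_r8=(1+o(1))(n-1).\]
As $(n^f-1)/f\ge\frac32(n-1)$ for $f\ge2$, it follows that $\nu=f=1$. Then $w=n$, by the list of modules of small dimension in \cite[Proposition 5.4.11]{KL}. Thus $L=\SL_n(r)$ acts naturally on $U$. It is the only component, so $H\le\GammaL_n(r)$.
\end{proof}

\begin{prop}\label{dichotomy}
One of the following holds.
\begin{enumerate}
\item[\rm(A)] There is an $X$-invariant set $S\subseteq U\setminus\{0\}$ such that $\Aut(\Cay(U,S))$ is soluble.
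\item[\rm(B)] $U=\FF_q$ and $X\le\GammaL_1(q)$. Each $F$ with $UX\le F\le\Sym(U)$ either contains $\Alt(U)$ or satisfies $\ASL_a(r)\le F\le\AGammaL_a(r)$, where $\FF_r$ is a subfield of $\FF_q$ and $q=r^a$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $X$ is intransitive on $U\setminus\{0\}$. If condition (a) of Lemma~\ref{overlinear} holds, let $S$ be one of its orbits. Otherwise let $S$ be a uniformly random union of its orbits. An overgroup $H$ of $X$ in $\GL(U)$ that violates (b) has $\orb(X)-\orb(H)\ge q/(6|X|)$, so it fixes $S$ with probability at most $2^{-(\log q)^5/6}$. As $\GL(U)$ has at most $2^{(\log q)^4}$ subgroups, we can choose $S$ so that its stabiliser satisfies (b). In either case $S$ is a non-empty proper subset of $U\setminus\{0\}$. By Lemma~\ref{ons}, $\Aut(\Cay(U,S))=U\rtimes H$ with $H$ intransitive on $U\setminus\{0\}$. By Lemma~\ref{overlinear}, $H=X$ or $H\le\GammaL_1(q)$. This gives (A).

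If $X$ is transitive, then $|Z|=q^{1-o(1)}$ and $Z$ spans a field $\FF_q$. Now apply Lemmas~\ref{ons} and~\ref{overlinear}. The field $\FF_r$ is centralised by a subgroup of index at most $d$ in $Z$. This subgroup still spans $\FF_q$, so $\FF_r\subseteq\FF_q$, and (B) holds.
\end{proof}

\section{Insoluble overgroups}\label{insoluble}

We first deal with insoluble sections of bounded order.

\begin{lem}\label{invariant}
A soluble group $Q$ of automorphisms of a group $T\ne1$ leaves invariant a non-trivial soluble subgroup of $T$.
\end{lem}

\begin{proof}
We may assume that $T$ has no proper non-trivial invariant subgroup and that $Q\ne1$. Let $E$ be a minimal normal subgroup of $Q$. Then $C_T(E)=1$, so the orders of $E$ and $T$ are coprime, and $T$ has a unique $E$-invariant Sylow subgroup for each prime. These subgroups are $Q$-invariant.
\end{proof}

\begin{lem}\label{layer}
Let $NP$ act on $\Sigma$, where $N\norml NP$ and $P$ is soluble. Suppose that $N_1\norml N$ and $\bigcap_{u\in P}N_1^u\le P^*$. Then $N$ is resolved by a $P$-invariant colouring whose number of colours is bounded in terms of $|N:N_1|$.
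\end{lem}

\begin{proof}
We may assume that $\bigcap N_1^u=1\ne N$, and we use induction on $|N:N_1|$. Suppose that $N_1<N_2<N$ with $N_2\norml N$, and put $M=\bigcap N_2^u$. Induction applied to $(M,M\cap N_1)$ gives a colouring $c$ resolving $M$, and induction then applies to $(N_c,N_c\cap N_2)$. So $N/N_1$ is simple, and by Lemma~\ref{abelian} we may assume that it is non-abelian.

Now $N=T_1\times\dots\times T_m$, where $P$ permutes the simple groups $T_i$ transitively and $N_1=C_N(T_1)$. Let $Q\le\Aut(T_1)$ be induced by $N_P(T_1)$. We use a second induction, on $|\Aut(T_1):Q|$. Let $Y_1\ne1$ be a soluble $Q$-invariant subgroup of $T_1$, and let $Y=Y_1\times\dots\times Y_m$ be the product of its $P$-conjugates. By Theorem~\ref{relative} applied to $YP$, there is a colouring $c$ with boundedly many colours that resolves $Y$.

Put $M=N_c$. If $M$ does not project onto $T_1$, then the first induction applies to $(M,M\cap N_1)$. Otherwise $M$ is a product of full diagonal subgroups, permuted transitively by $P$. Let $S$ be the one that projects onto $T_1$. Identifying $S$ with $T_1$, the group induced on $S$ by $N_P(S)$ contains $Q$. If it is larger, then the second induction applies.

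So assume that it equals $Q$. Then the preimage $Y_S$ of $Y_1$ in $S$ is invariant under $N_P(S)$, which is transitive on the factors $T_i$ involved in $S$. Hence $Y_S\le Y\cap M\le P^*$. If $M\le P^*$ we are done. Otherwise let $M_1<M$ be the stabiliser of a $P$-orbit moved by $M$. Then $M_1$ is $P$-invariant and contains $Y_S$. If $M_1$ projected onto $T_1$, then $M_1\cap S$ would be a non-trivial normal subgroup of $S$, giving $M_1=M$. So the first induction applies to $M_1$.
\end{proof}

From now on Assumption I holds. Fix a constant $q_1$ that is large enough, in terms of $b$, for Proposition~\ref{dichotomy} and the estimates below to hold when $q\ge q_1$.

\begin{lem}\label{engine}
Let $P\le A\le\Sym(V_1)\wr\widetilde K$, and let $A$ act on any set $\Sigma$. Suppose that $q<q_1$, or that $B(A)^{(\infty)}\le P^*$. Then $A$ is resolvable over $P$.
\end{lem}

\begin{proof}
Put $B=B(A)$. In the first case $B$ is resolvable by Lemma~\ref{layer}, taking $N_1$ to be its kernel on the first coordinate. In the second case it is resolvable by Theorem~\ref{relative} applied to $BP/B^{(\infty)}$. So we may assume that $B\le P^*$.

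Let $N$ be the kernel of $A$ on the block system of Lemma~\ref{top}(2), and let $N_1$ be the subgroup of $N$ fixing each index in one block. Then $|N:N_1|\le b!$ and $\bigcap_{u\in P}N_1^u=B$. By Lemma~\ref{layer} we may assume that $N\le P^*$. As $A/N$ is soluble, Theorem~\ref{relative} completes the proof.
\end{proof}

It remains to treat the following situation.

\medskip
\noindent{\bf Assumption~II.}
\begin{itemize}
\item $q\ge q_1$, and Proposition~\ref{dichotomy}(B) holds;
\item $E=\AGammaL_1(q)\wr K$, a soluble overgroup of $P$ in $\Sym(V)$.
\end{itemize}

Let $P\le A\le\Sym(V_1)\wr\widetilde K$, and let $F$ be the group induced on $V_1$ by the stabiliser in $A$ of the first coordinate. The \emph{level} of $A$ is $\infty$ if $F\ge\Alt(V_1)$, and is $a$ if $\ASL_a(r)\le F\le\AGammaL_a(r)$. In the latter case $A=V\rtimes A_0\le\AGammaL_a(r)\wr\widetilde K$.

At level $1$ the group $B(A)$ is soluble. At higher levels $B(A)$ induces a group containing $F^{(\infty)}$ on each coordinate, since the non-abelian simple sections of $\widetilde K$ are bounded. We then call $A$ \emph{full} if it contains $(F^{(\infty)})^t$. A group of level $\infty$ is full, as it contains the normal closure of the translation group $V_1$.

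\begin{lem}\label{full}
Under Assumptions I and II, suppose that $A$ has level at least $2$ and is not full. Then there is a $P_0$-invariant set $S\subseteq V\setminus\{0\}$ such that $A\cap\Aut(\Cay(V,S))$ has level $1$. In particular, $A\not\le P^{(2)}$.
\end{lem}

\begin{proof}
Let the level be $a$, with $q=r^a$. By Lemma~\ref{scott}, two coordinates, say $1$ and $2$, are linked in $B(A)$. An element of $A_0$ fixing $V_1$ and $V_2$ normalises the corresponding diagonal subgroup of $\PSL_a(r)^2$. So if it is trivial on $V_1$, it is an $\FF_r$-scalar on $V_2$.

Take $0\ne v\in V_1$ and an $\FF_p$-basis $w_1,\dots,w_d$ of $V_2$. Put
\[S=\bigcup_j(v+w_j)^{P_0}\quad\text{and}\quad S'=\{w\in V_2\mid v+w\in S\}.\]
The stabiliser in $P_0$ of $v$ and $V_2$ induces at most $d$ maps on $V_1$, and so at most $d$ maps on the projective space of $V_2$. The elements of $P_0$ mapping $v+w_j$ into $v+V_2$ lie in at most two cosets of this stabiliser. Hence $S'$, which spans $V_2$, lies in a union of at most $2d^2$ one-dimensional $\FF_r$-subspaces.

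Suppose that $A'=A\cap\Aut(\Cay(V,S))$ has level $a'\ge2$, with field $\FF_{r'}$. Then $\FF_r\subseteq\FF_{r'}$, and by the first paragraph the coordinates $1$ and $2$ are linked in $B(A')$. So the linear elements of $B(A')$ that fix $v$ induce, on the projective space of $V_2$ over $\FF_{r'}$, a group containing the image of an axial subgroup. They preserve $S'$. The non-trivial orbits of an axial subgroup on points have length at least $q^{1/3}>2d^2$, so it fixes a spanning set of points. This is impossible for a non-trivial group generated by unipotent elements.
\end{proof}

The last lemma handles groups of large level, where the chains of Section~\ref{examples} occur. For $L\le P$, let $L_i\le\AGammaL_1(q)$ be the group induced on $V_i$ by the stabiliser in $L$ of the coordinate $i$. For one $i$ in each $L$-orbit on coordinates, let $S_i$ be the union of the $L_i$-orbits of the $d+1$ points of an affine $\FF_p$-basis of $V_i$. Transport these sets by $L$ to the other coordinates. We call the $L$-invariant set $S_1\times\dots\times S_t$ a \emph{box} for $L$.

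\begin{lem}\label{large}
Under Assumptions I and II, let $L\le P$. Let $c$ be an $L$-invariant colouring of $V$ that resolves $E$, and suppose that a box for $L$ is a union of colour classes. Let $A$ be full of finite level $a\ge20$, with $c^A=c^P$, and put $N=\ASL_a(r)^t$ and $J=N_c$. Then $J^{(\infty)}$ fixes every $L$-orbit.
\end{lem}

\begin{proof}
Put $H=A_c$, so that $A=HP$. Bars denote linear parts. Thus $\bar N=N_1\times\dots\times N_t$ with $N_i=\SL_a(r)$, and $\bar J=\bar H\cap\bar N$. For a set $I$ of coordinates, put $N_I=\prod_{i\in I}N_i$. Let $M_I$ consist of the elements of $N_I$ that are induced on $\bigoplus_{i\in I}V_i$ by elements of $\bar H$ stabilising $I$. We claim that if $I$ is a class of an $H$-invariant partition of the coordinates, then
\begin{equation}\label{factor}
|N_I:M_I|\le(3qd)^{|I|}.
\end{equation}

The argument is the usual one for components of a product action (compare~\cite{PS}). The product $M$ of the $M_I$, over all classes, is normalised by $\bar H$ and contains $\bar J$. So the set of cosets of $M\bar H$ in $\bar H\bar N$ is the product of the coset spaces of the $M_I$ in the $N_I$, and $\bar H\bar N$ preserves this decomposition. The group $Q=P_0\cap\bar H\bar N$ is transitive on this set. If $Q_I$ had a proper orbit on the factor indexed by $I$, then the product of the translates of this orbit and the remaining factors would be a proper $Q$-invariant subset. So $Q_I$ is transitive on that factor. It acts through the group that it induces on $\bigoplus_{i\in I}V_i$, which has order at most $(3|X|)^{|I|}$. This proves \eqref{factor}.

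For singletons, \eqref{factor} and Lemma~\ref{index} show that $M_i^{(\infty)}$ is $N_i$ or is axial. The projection $\bar J_i$ of $\bar J$ is normal in $M_i$, and the quotient is a section of $A/N$. The non-abelian simple sections of $A/N$ are bounded, so $\bar J_i^{(\infty)}=M_i^{(\infty)}$. Thus Lemma~\ref{scott} applies to $J$, with each $T_i$ equal to $\PSL_a(r)$ or $\PSL_{a-1}(r)$, and so $|T_i|\ge q^{10}$.

Let $I$ be a class of linked coordinates. Then $M_I$ normalises a full diagonal subgroup of $\prod_{i\in I}T_i$, and such a subgroup is self-normalising in that product. Hence $|N_I:M_I|\ge q^{10(|I|-1)}$, and \eqref{factor} forces $|I|=1$. Therefore $J^{(\infty)}=R_1\times\dots\times R_t$, where $R_i$ acts on the coordinate $i$ alone and $\bar R_i=M_i^{(\infty)}$.

It now suffices to show that $R_i$ has the same orbits on $V_i$ as some subgroup of $\AGL_1(q)$. That subgroup, acting on the coordinate $i$ alone, lies in $E$ and fixes $c$. So it fixes every $L$-orbit, and then so does $R_i$.

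Suppose that $\bar R_i=\SL_a(r)$. Since $H^1(\SL_a(r),\FF_r^a)=0$ for $a\ge4$ \cite{Bell}, the group $R_i$ either contains all translations or fixes a point. So it has the orbits of $\AGL_1(q)$ or of a point stabiliser in $\AGL_1(q)$.

Suppose that $\bar R_i$ is axial. The group $L_i$ normalises $R_i$, so $\bar L_i\le\GammaL_1(q)$ fixes a point or hyperplane of the projective space over $\FF_r$. Hence $|\bar L_i|\le rd$. Let $W$ be the group of translations in $L_i$. If $R_i$ centralises $W$, then $|W|\le r$ and $|S_i|\le(d+1)r^2d$. As $R_i$ fixes the box, $\bar R_i$ then preserves the spanning set $S_i-S_i$, which has fewer than $r^{a-1}-1$ elements. This is impossible for an axial subgroup.

So $[W,R_i]$, which lies in $R_i$, contains the differences of a non-trivial $\bar R_i$-orbit. Thus $R_i$ contains the translation group $W_0=[V_i,\bar R_i]$. It acts on $V_i/W_0$ by translations, hence trivially, as it is perfect. So $R_i$ has the same orbits as $W_0$.
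\end{proof}

\section{Proof of Theorem~\ref{main}}

By Proposition~\ref{reduce}, it suffices to prove (C1) and (C2), with a bounded number of colours, for a group $P$ as in Assumption I.

\medskip
\noindent{\bf Condition (C1).}\ Let $\Sigma$ be the set of ordered pairs of distinct elements of $V$. Superimpose the Hamming graph on $V_1^t$, whose automorphism group is $\Sym(V_1)\wr S_t$, and the two digraphs in which $(v,w)$ is an arc when the support of $w-v$ lies in the first or second family of Lemma~\ref{top}(2). These are $P$-invariant, and their common automorphism group is $A=\Sym(V_1)\wr\widetilde K$. We must show that $A$ is resolvable over $P$.

If $q<q_1$, this is Lemma~\ref{engine}. If $q\ge q_1$ and Proposition~\ref{dichotomy}(A) holds, pass to the stabiliser of $\Cay(V,S^{P_0})$. Then $B(A)$ is soluble and Lemma~\ref{engine} applies.

Otherwise Assumption II holds. Pass to the stabiliser of a colouring of $\Sigma$, given by Theorem~\ref{relative}, that resolves $E$. Suppose that $A$ is now full. The product of $t$ copies of a $2$-transitive group on $V_1$ has the same orbitals as $\Sym(V_1)^t$. So the subgroup $\AGL_1(q)^t$ of $E$ preserves the colouring, and therefore lies in $P^{(2)}$. Hence $B(A)\le\Sym(V_1)^t\le P^{(2)}$. If $A$ is not full, then by Lemma~\ref{full} we may assume that it has level $1$. In both cases Lemma~\ref{engine} applies, and (C1) follows.

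\medskip
\noindent{\bf Condition (C2).}\ We have just seen that $P^{(2)}\le\Sym(V_1)\wr\widetilde K$, and that $B(P^{(2)})$ is soluble in case (A). Let $L\le P$. We may assume that $L$ is the largest subgroup of $P$ with its orbits. By Theorem~\ref{relative} there is a colouring $c$ of $V$ with boundedly many colours and $P_c=L$. Under Assumption II, choose $c$ to satisfy the hypotheses of Lemma~\ref{large} as well.

Let $A$ be the stabiliser of the set $c^P$ in $P^{(2)}$, acting on $\Sigma=V\times c^P$. If $P\le A'\le A$, then $A'$ is transitive on $c^P$. So restriction to $V\times\{c\}$ is a bijection from the $A'$-invariant colourings of $\Sigma$ to the $A'_c$-invariant colourings of $V$. In particular, $A'\le P^*$ if and only if $A'_c$ fixes every $L$-orbit.

It suffices to show that $A$ is resolvable over $P$ on $\Sigma$. Indeed, let $\gamma$ resolve $A$, and let $c'$ be its restriction to $V\times\{c\}$. Suppose that $P\le A'\le P^{(2)}$ and $(c,c')^{A'}=(c,c')^P$. Then $A'\le A$, and $A'_c$ fixes $c'$ because $P_c$ does. So $A'$ fixes $\gamma$, and hence $A'_c$ fixes every $L$-orbit. Thus the colouring $(c,c')$ is as required in (C2).

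By Lemma~\ref{engine} we may suppose that Assumption II holds. By Lemma~\ref{full}, every group between $P$ and $A$ has level $1$ or is full. Put $N=B(A)^{(\infty)}$. If $N\le P^*$, then Lemma~\ref{engine} applies. Otherwise the stabiliser of a $P$-orbit moved by $N$ does not contain $N$, and so has smaller level. One such step makes the level finite, and a bounded number of steps finishes the proof if the level is less than $20$.

So let $A$ have finite level at least $20$. By Lemma~\ref{large}, $(N_c)^{(\infty)}$ fixes every $L$-orbit. The quotient of $(NP)_c$ by this normal subgroup is soluble. So by Theorem~\ref{relative}, $(NP)_c$ is resolvable over $L$ on $V$. The corresponding colouring $\gamma$ of $\Sigma$ resolves $NP$. Then $B(A_\gamma)^{(\infty)}\le N_\gamma\le P^*$, and Lemma~\ref{engine} applies to $A_\gamma$. This proves (C2).

\medskip
This proves the first statement of Theorem~\ref{main}. For the second, write the colours in binary and take one digraph for each digit.\qed

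\end{document}
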